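\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb,thm-restate}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Note}[Theorem]{Note}

\newcommand{\set}[1]{\{ #1 \}}
\newcommand{\gen}[1]{\langle #1 \rangle}
\newcommand{\bd}{\partial}
\newcommand{\rmv}{\smallsetminus}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[Tunnels in fiber surfaces are nearly clean]{A short proof that unknotting tunnels in fiber surfaces are nearly clean}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{BR}, Banks and Rathbun proved that an unknotting tunnel lying in the fiber of a fibered link can be made disjoint from its monodromy image by a free isotopy. We give a short proof, which uses one boundary compression, an elementary fact about bases of free groups, and the list of arcs in a pair of pants.
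\end{abstract}
\maketitle


\section{Introduction}

The knots on Berge's conjecturally complete list of knots with lens space surgeries carry two structures at once: an unknotting tunnel and a fibration. It is natural to ask how these structures fit together. Rathbun \cite{Rat} proved that a tunnel of a fibered link can be moved into a fiber, where the monodromy acts on it.

An arc in the fiber is \emph{clean} if it meets its monodromy image only at its endpoints. Banks and Rathbun \cite[Theorem 1.1]{BR} showed that only twisting along the boundary can keep a tunnel from being clean. The purpose of this paper is to give a short proof of their theorem.

\begin{restatable}{Theorem}{TheoremMain}\label{Theorem:Main}
Let $K$ be a fibered link with fiber $F$ and monodromy $h$, and let $\tau \subset F$ be an unknotting tunnel for $K$. Then $h(\tau)$ is freely isotopic in $F$ to an arc $\beta$ disjoint from $\tau$. Moreover, $h$ can be isotoped, keeping $\bd F$ fixed pointwise, so that $\tau \cap h(\tau)$ lies in a collar of $\bd F$.
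\end{restatable}

Sakuma \cite{Sak} treated once-punctured torus bundles. We know of two earlier arguments for a general fiber. Both find a disk in $F \times I$ and study its intersection with a vertical rectangle. Banks and Rathbun sort the arcs in the boundary of the disk into six types, minimize a three-term complexity, and exclude three types of intersection arc, with subcases for knots and links. The shorter argument is Johnson's \cite[Lemma 7]{Joh}, which was written for closed bundles but is stated for any two essential arcs in a surface with boundary. It normalizes the boundary of the disk and analyzes an outermost subdisk in a sequence of seven claims.

We take our first step, the passage to a disk in $F \times I$, from these two papers. From there we neither simplify the disk nor intersect it with another one. Van Kampen's theorem turns it into a free splitting of $\pi_1(F)$, and a few lines of algebra identify this with the splitting along one of the arcs $\tau$, $h(\tau)$. That arc therefore crosses the frontier of a pair of pants surrounding the other at most twice, and the theorem follows. Knots and links are handled together.

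The algebra, Lemma \ref{Lemma:Basis}, is a classical instance of Nielsen's cancellation method \cite[Section I.2]{LS}. It is the counterpart of the well-known description of the disks in a compression body with one $1$-handle (see \cite[Proposition 2.6]{BV} or \cite[Lemma 2.8]{BBL}), which suggested our approach. The pair of pants also appears in \cite{Joh}.

Section \ref{section:definitions} fixes terminology and recalls three textbook facts. Section \ref{section:proof} contains the proof, and Section \ref{section:twisting} locates the step at which boundary twisting enters.


\section{Definitions and Background}\label{section:definitions}

Throughout, $F$ is a compact, connected, orientable surface with non-empty boundary, $I = [0,1]$, and $n(\cdot)$ denotes an open regular neighborhood.

\begin{Definition}
A properly embedded arc in a surface is \emph{essential} if it does not cut off a disk. A \emph{free isotopy} is an isotopy through properly embedded arcs, so the endpoints may slide along the boundary. It extends to an ambient isotopy of the surface.
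\end{Definition}

\begin{Definition}
For an orientation-preserving homeomorphism $h$ of $F$, let $M_h$ be the quotient of $F \times I$ by $(x,0) \sim (h(x),1)$. We identify $F$ with $F \times \set{0} \subset M_h$. The exterior of a fibered link with \emph{fiber} $F$ and \emph{monodromy} $h$ is $M_h$, and in that case $h$ fixes $\bd F$ pointwise. A properly embedded arc $\tau$ in $M_h$ is an \emph{unknotting tunnel} if $M_h \rmv n(\tau)$ is a handlebody. Since $\chi(M_h) = 0$, this handlebody has genus two.
\end{Definition}

\begin{Note}\label{Note:Hopf}
A surjection between free groups of the same finite rank is an isomorphism \cite[Proposition I.3.5]{LS}.
\end{Note}

\begin{Note}\label{Note:Compression}
Let $S$ be a connected, two-sided, $\pi_1$-injective surface properly embedded in a handlebody $H$, with $\pi_1(S) \neq 1$. Then $S$ has a \emph{boundary compressing disk}: a disk $D \subset H$ whose boundary is the union of the two arcs $D \cap S$ and $D \cap \bd H$, the first being essential in $S$ \cite[Chapter III]{Jac}.

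To recall why, take a family of disjoint disks that cuts $H$ into balls and meets $S$ in as few components as possible. It does meet $S$, which cannot lie in a ball. A circle of intersection would bound a disk in $S$. If there were a circle, or an arc inessential in $S$, then surgery along an innermost or outermost disk in $S$ would give a family with fewer intersections. So an arc outermost in a disk of the family cuts off the required $D$.
\end{Note}

\begin{Note}\label{Note:Pants}
Up to free isotopy, a pair of pants contains six essential arcs: a \emph{seam} joining each two boundary circles, and a \emph{loop} from each boundary circle to itself. A system of disjoint essential arcs is determined up to free isotopy by the number of arcs of each type \cite[Expos\'e 2]{FLP}. Hence \emph{an essential arc $a$ can be freely isotoped off such a system, provided that each arc of the system has an endpoint on a boundary circle that meets $a$.}

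Indeed, either $a$ and the arcs of the system are all seams, or one of them is a loop. In the second case they all reach the circle of that loop, by the proviso and because an essential arc disjoint from a loop must reach its circle. The three seams can be drawn disjointly, as can a loop and the two seams that reach its circle.
\end{Note}


\section{Counting Crossings in a Fiber}\label{section:proof}

We deduce Theorem \ref{Theorem:Main} from the corresponding statement for surface bundles. This includes \cite[Proposition 3.1]{BR}, and places no condition on $h|_{\bd F}$.

\begin{Proposition}\label{Proposition:Bundle}
Let $h$ be an orientation-preserving homeomorphism of $F$, and let $\tau \subset F$ be an unknotting tunnel in $M_h$. Then $h(\tau)$ is freely isotopic to an arc disjoint from $\tau$.
\end{Proposition}

\begin{proof}
Any two arcs in a disk or an annulus can be made disjoint by a free isotopy, so assume that the free group $G = \pi_1(F)$ has rank $r \geq 2$. Put $H = M_h \rmv n(\tau)$ and $F' = F \cap H$. Cutting $H$ along $F'$ gives $F \times I$ with a shallow groove along each of $\tau \times \set{0}$ and $h(\tau) \times \set{1}$. Flattening the grooves identifies this manifold with $W = F \times I$, and the two copies of $F'$ with
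\[
(F \rmv n(\tau)) \times \set{0} \qquad \text{and} \qquad (F \rmv n(h(\tau))) \times \set{1}.
\]

The arc $\tau$ does not separate $F$. Otherwise $F'$ would have two components and connected complement in $H$. Collapsing $H$ to the dual graph would then map $\pi_1(H)$ onto a free group of rank two, killing the non-trivial subgroup $\pi_1(F \times \set{1/2})$. This contradicts Note \ref{Note:Hopf}.

Thus $F'$ is connected and is not a disk. It is $\pi_1$-injective in $M_h$, and so in $H$. Note \ref{Note:Compression} gives a boundary compressing disk $D$, which approaches $F'$ from one side only. Viewed in $W$, then, $D$ is a properly embedded disk that \emph{meets one copy $X$ of $F'$ in a single essential arc $\alpha$ and misses the other copy $Y$}. Name the arcs $\set{a,b} = \set{\tau, h(\tau)}$ so that $X$ projects to $F \rmv n(a)$ and $Y$ projects to $F \rmv n(b)$. It suffices to make $a$ and $b$ disjoint by free isotopies.

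Take a base point in $Y$, and identify $\pi_1(W)$ with $G$ by projection. Since $b$ is non-separating,
\[
G = B * \gen{y},
\]
where $B = \pi_1(Y)$ has rank $r-1$ and $y$ is a loop crossing $b$ once. Let $\rho \colon G \to B$ be the retraction killing $y$. Reduced words will refer to a basis of $G$ made up of $y$ and a basis of $B$.

\subsection{Splitting Along the Disk}
The disk $D$ gives a second splitting of $G$, in which $\bd X$ is easy to read.

\begin{Lemma}\label{Lemma:Splitting}
There is a splitting $G = C * \gen{z}$, with $B \leq C$ and $z \neq 1$, such that the components of $\bd X$ are freely homotopic to products of elements of $C$ and letters $z^{\pm 1}$, with two such letters in total.
\end{Lemma}

\begin{proof}
If $D$ does not separate $W$, let $C = \pi_1(W \rmv D)$ and let $z$ be a loop crossing $D$ once. The lemma is then van Kampen's theorem, since $D$ misses $Y$ and meets $\bd X$ only at the two ends of $\alpha$.

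Otherwise $W = U \cup_D V$ with $Y \subset U$, and $G = C * \pi_1(V)$ where $C = \pi_1(U) \geq B$. As $\rho(C) = B$, the rank of $C$ is at least $r-1$, so the rank of $\pi_1(V)$ is at most one. The surface $Z = X \cap V$ is one of the two pieces into which $\alpha$ cuts $X$, so it is not a disk. It arises from a copy of $F$ by cutting along $a$ and then along $\alpha$. Hence $\pi_1(Z)$ is a non-trivial free factor of $G$, and in particular a non-trivial retract of $\pi_1(V)$. Therefore $\pi_1(Z) = \pi_1(V) = \gen{z}$ is infinite cyclic, and $Z$ is an annulus.

The part of $\bd X$ in $V$ consists of one circle of $\bd Z$ and the complement of $\alpha \subset D$ in the other. Each contributes one letter $z^{\pm 1}$, and the rest of $\bd X$ lies in $U$.
\end{proof}

\subsection{Comparing the Splittings}

\begin{Lemma}\label{Lemma:Basis}
If $G = C * \gen{z}$ with $B \leq C$ and $z \neq 1$, then $C = B$ and $z = u y^{\pm 1} v$ for some $u, v \in B$.
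\end{Lemma}

\begin{proof}
Both $C$ and $B$ have rank $r-1$, so the retraction $\rho|_C \colon C \to B$ is injective by Note \ref{Note:Hopf}. Thus $C = B$.

Write $z = uwv$, where $u, v \in B$ and the reduced word $w$ begins and ends with letters from $\set{y, y^{-1}}$. After reduction, every non-zero power of $w$ also begins and ends with such letters, and is at least as long as $w$. Since $B$ and $w$ generate $G$, we can write $y$ as a product whose factors alternate between non-trivial elements of $B$ and non-zero powers of $w$. At least one power occurs, and there is no cancellation between factors. So $w$ has length one.
\end{proof}

\subsection{Returning to the Fiber}
Let $Q$ be a closed regular neighborhood of $\bd F \cup a$ in $F$, and let $c = \bd Q \rmv \bd F$. The curves of $c$ are parallel to those of the projection of $\bd X$. By Lemmas \ref{Lemma:Splitting} and \ref{Lemma:Basis}, their cyclically reduced words contain at most two letters $y^{\pm 1}$ in total.

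Isotope $b$, fixing its endpoints, to minimize $|b \cap c|$. Each curve of $c$ spells a cyclic word with one letter $y^{\pm 1}$ for each crossing with $b$. By the usual bigon argument, none of these letters cancel. Indeed, a first cancellation would give an arc of $c \rmv b$ that closes up along $b$ to a null-homotopic simple closed curve. This curve would bound a disk, and pushing $b$ across the disk would reduce $|b \cap c|$. Hence
\[
|b \cap c| \leq 2.
\]

Since $b$ begins and ends in $Q$, it follows that every component of $b \cap Q$ contains an endpoint of $b$. Let $P$ be the component of $Q$ containing $a$. It is a pair of pants in which $a$ is essential. Each arc of $b \cap P$ either joins $\bd F$ to $c$ or is all of $b$, so it too is essential in $P$. It has an endpoint on a circle of $\bd F \cap P$, and every such circle meets $a$. By Note \ref{Note:Pants}, the arc $a$ can be freely isotoped in $P$ off $b \cap P$. Its endpoints stay on $\bd F$, so this is a free isotopy in $F$ making $a$ disjoint from $b$. Proposition \ref{Proposition:Bundle} is proved.
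\end{proof}

\TheoremMain*

\begin{proof}
Proposition \ref{Proposition:Bundle}, applied to the exterior of $K$, gives an ambient isotopy $g_t$ of $F$ such that $g_0 = \Id$ and $\beta = g_1(h(\tau))$ is disjoint from $\tau$.

Let $N = \bd F \times [0,1]$ be a collar of $\bd F = \bd F \times \set{0}$ in $F$. Define $k_t$ to be the identity outside $N$, and put $k_t(x,s) = (g_{t(1-s)}^{-1}(x), s)$ on $N$. Then $k_t g_t h$ is an isotopy, fixed on $\bd F$, from $h$ to $h' = k_1 g_1 h$. Outside $N$ the arc $h'(\tau)$ coincides with $\beta$, so $\tau \cap h'(\tau) \subset N$.
\end{proof}


\section{Boundary Twisting}\label{section:twisting}

The bound $|b \cap c| \leq 2$ is reached without moving any endpoints, and it is insensitive to Dehn twists along $\bd F$. Endpoints slide only in the last step, inside the pair of pants $P$. This sliding cannot be avoided in general: Banks and Rathbun \cite[Section 4]{BR} describe fibered two-component links in $S^3$ with tunnels that are not clean.


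\end{document}
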